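\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\rint}{\mathcal O_F}
\newcommand{\fr}{F_{\mathbb R}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Torsion Bounds below the Stable Range]{Torsion Bounds in Algebraic $K$-Theory over Arbitrary Number Fields, below the Stable Range}
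\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D50, 19F27, 11F75, 11H55}

\begin{document}
\begin{abstract}
We bound the order of the whole torsion subgroup of $K_m(\rint)$ for every number field $F$. In the bound for its logarithm, the discriminant has exponent $m^2/8+O(m)$. De la Torre Dur\'an obtained $16m^2+O(m)$ for totally real and CM fields, and Emery obtained $2m^2+O(m)$ for imaginary quadratic fields, both away from small primes. We replace homological stability by an arithmetic argument, which shows that $K_m(\rint)$ is controlled by the torsion homology of an $S$-arithmetic subgroup of $\SL_r(F)$ with $r\le m/2+2$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a number field of degree $d$, with ring of integers $\rint$, and let $D$ be the absolute value of its discriminant. The torsion subgroup of $K_m(\rint)$ is known when $m$ is odd. For even $m\ge2$ the group is finite, and for a general field the available bounds for its order come from reduction theory.

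Soul\'e gave the first such bounds, for $\Z$ in \cite{So99} and for all number fields in \cite{So03}. They were improved by Bayer-Fluckiger, Emery and Houriet \cite{BEH}, and for imaginary quadratic fields by Emery \cite{Em24}. Recently, de la Torre Dur\'an \cite{dlT} counted the cells of the Voronoi tessellation over a totally real or CM field. He deduced that the order $t'$ of the part of $K_m(\rint)_\tors$ supported at primes $p>d(2m+1)+1$ satisfies
$$\log t'\le e^{O(dm^2(\log m+\log d))}D^{16m^2+O(m)}.$$

All these works use homological stability to pass to $\GL_N(\rint)$ with $N=2m+1$. The covolume of $\SL_N(\rint)$ is about $D^{N^2/2}$, so a cell count proportional to the covolume gives the exponent $2m^2+O(m)$, which is Emery's. Stability from rank $m+O(1)$ on is known for certain rings after inverting $2$ \cite{BMS}, and would lead to $m^2/2+O(m)$. Rognes' connectivity conjecture would have confined the contributions to $K_m$ to ranks at most $m/2+1$, but it fails for several rings of integers \cite{BMP}. We show that rank $m/2+2$ is nevertheless enough to bound the torsion, over every number field.

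\begin{introtheorem}
There are an absolute constant $C$ and constants $C_m$, depending only on $m$, with the following property. For every number field $F$ and every $m\ge2$, the order $t$ of $K_m(\rint)_\tors$ satisfies
\begin{align}
\log t&\le (Cm)^{dm^2/4}\,D^{(m+2)(m+6)/8}+C_m\log(2D),\label{main}\\
\log t&\le (Cm)^{4dm^2}\,D^{2(m+1)(m+2)}.\label{uniform}
\end{align}
If $4\mid m$, the exponent of $D$ in \eqref{main} can be replaced by $m(m+4)/8$.
\end{introtheorem}

The main result is \eqref{main}. We do not estimate $C_m$, and we include \eqref{uniform} because it is uniform in $m$ as well. It improves the bound of \cite{dlT} by removing the hypothesis on $F$, the exclusion of small primes and the term $\log d$.

Here is the idea behind \eqref{main}. Let $m$ be even, let $r$ be the least odd integer greater than $m/2$, and let $q$ be a large prime power. Up to a controlled factor, $K_m(\rint)/q$ is generated by transfers of powers of Bott elements from residue fields $\rint/v=\Fl$. We take a cycle of $\SL_r(\Z[1/30])$ which carries the Borel class of degree $2r-1$, lift it to level $\ell$, and cap it with a class coming from $\Fl^\times$. The resulting $m$-cycle modulo $q$ maps to $\SL_r(\rint[1/30])$ in two ways, through two lattices which differ only at $v$. For enough primes $v$, the difference of the two images represents a controlled multiple of the transfer. The two maps are conjugate over $F$, and as $q$ grows this forces the difference to be accounted for by torsion (Theorem~\ref{comparison}). We then bound that torsion by counting cells (Theorem~\ref{homology}).

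Several ingredients are borrowed. The description of even $K$-groups by ideal classes and Bott elements goes back to Soul\'e \cite{So79} and Banaszak \cite{Ba}. Lifting to level $\ell\equiv1\pmod q$ and multiplying by a class of $\Fl^\times$ is the construction behind Venkatesh's derived Hecke operators \cite{Ve}. Borel and Yang \cite{BY} used the theorem of Blasius, Franke and Grunewald \cite{BFG} to locate rational $K$-theory in low rank. Our cell count follows the nerve method of Gelander \cite{Ge} and Emery \cite{Em14}. It uses a variant of Ash's well-rounded retraction \cite{Ash}, and the random clustering of \cite{CKR} to control the dependence on the dimension.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
Bound & Fields & Small primes & Exponent of $D$\\
\hline
Bayer-Fluckiger et al., as in \cite{dlT} & $F\ne\Q$ & excluded & $O(m^4d^3\log m)$\\
De la Torre Dur\'an \cite{dlT} & totally real, CM & excluded & $16m^2+O(m)$\\
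Emery \cite{Em24} & imaginary quadratic & excluded & $2m(m+1)$\\
This paper & all & included & $(m+2)(m+6)/8$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for the logarithm of the torsion in $K_m(\rint)$. For $m=2$ and $F$ totally imaginary, \cite{Em14} has a smaller exponent than ours, away from a few primes.}
\end{table}

Soul\'e conjectured that, in fixed degree, $\log t$ is at most a polynomial in $m$ times $\log(2D)$ \cite[Section~5.1]{So03}. We do not prove this: our bound for $\log t$ is still a power of $D$. Remark~\ref{limit} explains where the method stops.

\section{Preliminaries}

The letter $C$ denotes an absolute constant, which may change from line to line. Homology has integer coefficients unless others are indicated. We write $A[n]$ for the $n$-torsion of an abelian group $A$, and $G_k$ for the absolute Galois group of a field $k$. Throughout,
$$R=\rint[1/30],\qquad M=10007,\qquad \Gamma_N(F)=\ker\bigl(\SL_N(R)\to\SL_N(R/MR)\bigr).$$
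The group $\Gamma_N(F)$ is torsion-free by Minkowski's lemma, and its index is at most $M^{dN^2}$. The set $S$ of primes of $F$ dividing $30$ has between $3$ and $3d$ elements.

\subsection{The $K$-Groups of Rings of Integers}

Let $w_j(k)$ be the order of $H^0(k,\Q/\Z(j))$. Suppose that $p^a$ divides $w_j(F)$, or divides $w_j(F_v)$ for some $v\mid p$. Then $j$ kills a subgroup of index at most $d$ in $(\Z/p^a)^\times$, so $p^a\le4jd$. For $j\le2m$ all these prime powers therefore divide
$$u=(8dm)!\,.$$
We use the following known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For even $m\ge2$ we have $K_m(\rint)\subseteq K_m(R)\subseteq K_m(F)$, and $K_m(R)$ is finite. For odd $j\ge3$ the group $K_j(\rint)=K_j(R)=K_j(F)$ is finitely generated, with torsion of order at most $2^dw_{(j+1)/2}(F)$. For odd $r\ge3$ the group $K_{2r-1}(\Z)$ has rank one. See \cite[IV.1, V.6, VI.8, VI.9]{We13}.
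\item\label{K2} For even $m\ge2$, every element of $2uK_m(\rint)$ is divisible in $K_m(F)$ by every positive integer. Indeed, the elements with this property form a subgroup of index at most $2$ in the wild kernel \cite{Ba,We06}. The wild kernel is the common kernel of the local symbols. On $K_m(\rint)$, the symbol at $v\mid p$ takes values in the $p$-part of a group of order $w_{m/2}(F_v)$, and the symbols at real places are killed by $2$. So $u$ kills all of them.
\item\label{K3} The \'etale Chern classes $c_{r,1}\colon K_{2r-1}(A)\to H^1(A[1/p],\Z/p^a(r))$ are natural in the ring $A$. For $A=\Z[1/30]$ and $r\ge2$, their limit $K_{2r-1}(A)\otimes\Z_p\to H^1(A[1/p],\Z_p(r))$ has finite kernel and cokernel, and it is bijective for all but finitely many $p$. See \cite{So79,DF} and \cite[VI.8, VI.9]{We13}.
\end{enumerate}

\begin{lemma}\label{small}
Let $m\ge2$ be even, and let $n$ be a positive integer whose prime factors are at most $P$. Then $\log|K_m(\rint)[n]|\le CP^2\log n\,\log(2D)$.
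\end{lemma}
\begin{proof}
It suffices to bound the $p$-rank of $K_m(\rint)$ by $Cp^2\log(2D)$. Let $E=F(\mu_p)$. For odd $p$, the group $K_m(\rint)/p$ is isomorphic to $H^2(\rint[1/p],\Z/p(m/2+1))$ by \cite[VI.8.2]{We13}. This embeds in $H^2(\mathcal O_E[1/p],\mu_p)$, so the Kummer sequence bounds its dimension by $\log_2h_E+[E:\Q]$. For $p=2$ the same bound holds up to $O(d)$, by the results of Rognes and Weibel in \cite[VI.9]{We13}. Minkowski's bound gives $h_E\le2^{[E:\Q]}|D_E|$ and $d\le C\log(2D)$. We conclude using $[E:\Q]\le dp$ and $|D_E|\le D^pp^{dp}$.
\end{proof}

\begin{lemma}\label{finite}
Let $m=2i\ge2$, and let $q\ge16$ be a power of a prime $p$. Let $k$ be a finite field of characteristic different from $p$, and put $k'=k(\mu_q)$. Then $m$ kills the cokernel of the transfer $K_m(k';\Z/q)\to K_m(k;\Z/q)$.
\end{lemma}
\begin{proof}
Choose an integer $t>1$ congruent to $|k|$ modulo $q$, and let $f=[k':k]$ be its order modulo $q$. By Quillen's computation, $K_m(k';\Z/q)\cong\Z/q$, and Frobenius acts on it by $t^i$. The invariants are $K_m(k;\Z/q)$, and the transfer is multiplication by $(t^{if}-1)/(t^i-1)$.

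We may assume that $v_p(t^f-1)\le v_p(2q)$. If $p\nmid f$ or $p=f=2$, this holds for $t$ or for $t+q$. In the other cases $v_p(t^f-1)=v_p(t^{f/p}-1)+1\le v_p(q)$. The multiplier above then has valuation at most $v_p(mq)-v_p(t^i-1)$. Every invariant element is represented by an integer of valuation at least $v_p(q)-v_p(t^i-1)$, and the lemma follows.
\end{proof}

\subsection{From Group Homology to $K$-Theory}

\begin{lemma}\label{bracket}
For every $j_0\ge1$ there is an integer $c\ge1$ with the following property. Let $A$ be a Dedekind domain or a field. To each representation $V$ of a group $G$ on a finitely generated $A$-module one can attach homomorphisms
$$[V]\colon H_j(G)\to K_j(A),\qquad [V]\colon H_j(G;\Z/q)\to K_j(A;\Z/q)\qquad(1\le j\le j_0)$$
such that:
\begin{enumerate}[label=(\roman*)]
\item They are natural in $G$ and compatible with reduction modulo $q$. Restriction of scalars along a finite ring homomorphism corresponds to the transfer. For projective $V$, they commute with extension of scalars.
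\item $[V]=[V']+[V'']$ for every exact sequence $0\to V'\to V\to V''\to0$.
\item The standard representations define a map $H_j(\GL(A))\to K_j(A)$ whose composite with the Hurewicz map is multiplication by $c$ on $K_j(A)$.
\item Let $q\ge16$ be a prime power, let $k$ be a finite field with $|k|\equiv1\pmod q$, and let $j$ be even. Let $\mu_q$ act on $k$ by multiplication. Then $c$ kills the cokernel of $[k]\colon H_j(\mu_q;\Z/q)\to K_j(k;\Z/q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb S'$ be the Postnikov truncation of the sphere spectrum in degrees at most $j_0$. The cofibre of $\mathbb S'\to H\Z$ has finitely many nonzero homotopy groups, all finite. Hence some multiple $c$ of the identity of $H\Z$ lifts to a map $H\Z\to\mathbb S'$. This gives natural maps $H_j(G)\to\pi_j^s(BG)$ for $1\le j\le j_0$, and likewise modulo $q$. Their composites with the stable Hurewicz maps are multiplication by $c$ on the stable homotopy groups.

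The representation $V$ gives a map $\Sigma^\infty BG_+\to K(A)$. We restrict it to the summand $\Sigma^\infty BG$ and define $[V]$ by composition. Then (i) is functoriality for exact functors, and (ii) is the additivity theorem. For (iii), the maps given by the standard representations are the restrictions of the canonical map $\Sigma^\infty B\GL(A)^+\to K(A)$.

In (iv), the group $K_j(k;\Z/q)$ is generated by a power of the Bott element \cite{Br}. The Bott element comes from $\pi_2^s(B\mu_q;\Z/q)$, and $\Sigma^\infty(B\mu_q)_+\to K(k)$ is multiplicative. So $\pi_j^s(B\mu_q;\Z/q)\to K_j(k;\Z/q)$ is onto, which proves (iv).
\end{proof}

\subsection{Rational Homology of $S$-Arithmetic Groups}

Put $\fr=F\otimes_\Q\R$. We need the following consequence of \cite[Theorem~1]{BFG}; see also \cite{BY}. If $\Gamma$ is a congruence subgroup of $\SL_N(R)$, then restriction from continuous cohomology
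\begin{equation}\label{BFG}
H^j_{\mathrm{ct}}(\SL_N(\fr);\R)\longrightarrow H^j(\Gamma;\R)\quad\text{is bijective for }j<(N-1)|S|.
\end{equation}
This is the reason for inverting three rational primes.

\begin{lemma}\label{rational}
Let $r\ge3$ be odd, and let $1\le j\le2r-1$.
\begin{enumerate}[label=(\roman*)]
\item The map $H_j(\Gamma_r(F);\Q)\to H_j(\SL(R);\Q)$ is bijective.
\item There is a homomorphism $f\colon H_j(\GL(F))\to\Z^s$, for some $s\ge0$, whose composite with $H_j(\Gamma_r(F))\to H_j(\GL(F))$ has kernel $H_j(\Gamma_r(F))_\tors$.
\end{enumerate}
\end{lemma}
\begin{proof}
For odd $N$, the continuous cohomology of $\SL_N(\fr)$ is an exterior algebra. It has generators of degrees $5,9,\dots,2N-1$ for each real place and of degrees $3,5,\dots,2N-1$ for each complex place, and these are compatible with restriction \cite{Bo}. In degree $j$ it is therefore independent of the odd integer $N\ge r$. Since $2r-1<3(r-1)$, assertion (i) follows from \eqref{BFG}.

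For odd $k$ with $3\le k\le j$, compose the map of Lemma~\ref{bracket}(iii) with the homomorphisms $K_k(F)\to\Z$, and lift the results to $H^k(\GL(F);\Z)$. By \ref{K1}, these classes detect all the rational homotopy of the $H$-space $B\SL(R)^+$ in degrees at most $j$. By the Milnor--Moore theorem, they generate its rational cohomology ring in these degrees. So finitely many products of them span $H^j(\SL(R);\Q)$. Let $f$ be evaluation on these products, and apply (i).
\end{proof}

\subsection{Hermitian Forms and Volume Formulas}

Fix $N\ge3$. Let $\mathcal C$ be the cone of positive-definite Hermitian $N\times N$ matrices over $\fr$. For $h\in\mathcal C$ and $x\in\fr^N$, put $h(x)=\sum_ex_e^*h_ex_e$, where $e$ runs through the embeddings of $F$ in $\mathbb C$. The group $G=\SL_N(\fr)$ acts by $(gh)(x)=h(g^{-1}x)$, and it preserves the distance
$$\rho(h,h')=\inf\{t\ge0: \exp(-t)h\le h'\le\exp(t)h\}.$$
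Let $X\subset\mathcal C$ be the orbit of the identity matrix, defined by $\det h_e=1$ for all $e$. Its dimension $\delta$ is at most $dN(N+1)/2$.

A generator of the invariant top-degree forms on $\SL_N$ over $\Z$ defines a Haar measure on $G$, where we use Lebesgue measure on $\R$ and twice Lebesgue measure on $\mathbb C$. Since $\SL_N$ has Tamagawa number one \cite{Weil}, every $\rint$-lattice $L$ of rank $N$ in $F^N$ satisfies
\begin{equation}\label{covolume}
\operatorname{Vol}(\SL(L)\backslash G)=D^{(N^2-1)/2}\prod_{k=2}^N\zeta_F(k)\le C^dD^{(N^2-1)/2}.
\end{equation}
We push this measure forward to $X$, and write $\omega(t)$ for the volume of an open ball $B(x,t)\subset X$.

\begin{lemma}\label{balls}
We have $\omega(1)\ge(CN)^{-dN^2/2}$. For $s\ge1$ and $t>0$ we have $\omega(st)\le s^\delta\exp(\delta(s-1)t)\,\omega(t)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of traceless matrices over $\fr$ whose components have operator norm less than $1/2$. The exponential map is injective on $U$, with Jacobian at least $C^{-dN^2}$, and $\exp U$ moves the identity form by less than $1$. Recall the standard estimate that a matrix with independent centred entries of modulus at most $(CN)^{-1/2}$ has operator norm less than $1/4$ with probability at least $1/2$. Apply it to the off-diagonal entries, and take the first $N-1$ diagonal entries smaller than $1/(4N)$. This shows that $U$ has volume at least $(CN)^{-dN^2/2}$, and proves the first assertion.

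In the coordinates $h=\exp A$, the ball of radius $t$ about the identity is the operator-norm ball of radius $t$. The density of the measure is a constant times a product of at most $\delta$ factors $\sinh(y)/y$. Here $2y$ is a difference of two eigenvalues of a component of $A$, so $|y|<t$. The logarithm of $\sinh(y)/y$ is $1$-Lipschitz, and the second assertion follows by substituting $sA$ for $A$.
\end{proof}

\section{Bounds on the Homology of $S$-Arithmetic Groups}

In this section $N\ge3$ and $\Gamma=\Gamma_N(F)$.

\subsection{Well-Rounded Forms over the Building}

Let $\B$ be the product of the Bruhat--Tits buildings of $\SL_N(F_v)$ for $v\in S$. It is contractible and locally finite. In each factor, represent a vertex by the lattice in its homothety class whose determinant has valuation in $\{0,\dots,N-1\}$. The vertices of each simplex are then ordered by inclusion, and we give $\B$ the product triangulation defined by these orders.

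The vertices of $\B$ are thus $\rint$-lattices $L$ with $L[1/30]=R^N$. By a chamber we mean a product of chambers of the factors. A chamber has at most $N^{3d}$ vertices, and any two of them satisfy $30L\subseteq L'$. A vertex lies in at most $30^{dN^2}$ chambers. By strong approximation, $\Gamma$ has at most $N^{3d}$ orbits of vertices. The stabilizer $\Gamma_L$ has index at most $M^{dN^2}$ in $\SL(L)$. Put
$$X_L=\{x\in X:\rho(\gamma x,x)\ge4\text{ for all }\gamma\in\Gamma_L\setminus\{1\}\}.$$
We write $t_L(b)$ for the barycentric coordinates of a point $b\in\B$.

\begin{lemma}\label{retraction}
There is a continuous $\Gamma$-equivariant map $\Psi\colon\B\times\mathcal C\to X$ such that $\Psi(b,h_0)\in X_L$ whenever $t_L(b)>0$.
\end{lemma}
\begin{proof}
Let $\mu_L(h)$ be the minimum of $h$ on $L\setminus\{0\}$, and put $\mu_b=\sum_Lt_L(b)\mu_L$. This function is concave and homogeneous in $h$, and continuous in $(b,h)$. Two vertices of a chamber satisfy $\mu_{L'}\le900\mu_L$.

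We minimize the positive-definite quadratic function
$$Q(h)=\sum_e\tr\bigl((h_{0,e}^{-1}h_e)^2\bigr)$$
on the convex set $\{h\in\mathcal C:\mu_b(h)\ge1\}$. By Hermite's inequality, a bounded set of forms with $\mu_L\ge1/900$ is relatively compact in $\mathcal C$. So a minimizer $h$ exists. It is unique by strict convexity, and hence equivariant in $(b,h_0)$. To see that it is continuous, let $(b_k,h_{0,k})$ tend to $(b,h_0)$. Comparison with $h/\mu_{b_k}(h)$ shows that the corresponding minimizers stay in a compact subset of $\mathcal C$, and that each of their limit points is a minimizer for $(b,h_0)$. Define $\Psi(b,h_0)$ by rescaling each component of $h$ to have determinant one. This does not change $\rho(\gamma h,h)$.

The minimal vectors of $h$ in the lattices $L'$ with $t_{L'}(b)>0$ together span $F^N$. Otherwise a nonzero $F$-linear form $\lambda$ vanishes on all of them. For small $s>0$, the form $h-s\lambda^*\lambda$ then has the same value of $\mu_b$ and a smaller value of $Q$, which is impossible.

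Now let $t_L(b)>0$. Multiplying these minimal vectors by $30$, we obtain vectors $x\in L$ which span $F^N$ and satisfy $h(x)\le900^2\mu_L(h)$. Suppose that $\gamma\in\Gamma_L$ and $\rho(\gamma h,h)<4$. Then $\gamma x-x$ lies in $L\cap MR^N=ML$, and
$$h(\gamma x-x)\le(\exp(2)+1)^2\,900^2\mu_L(h)<M^2\mu_L(h).$$
Thus $\gamma x=x$ for all these $x$, and $\gamma=1$.
\end{proof}

\subsection{A Bound for the Number of Cells}

\begin{theorem}\label{homology}
For $1\le j\le2N$, the group $H_j(\Gamma_N(F))$ is finitely generated, and
$$\log|H_j(\Gamma_N(F))_\tors|\le(CN)^{dN^2}D^{(N^2-1)/2}.$$
\end{theorem}
\begin{proof}
Put $\epsilon=1/(4N)$. Each choice depending on a vertex $L$ of $\B$ will be made for one vertex in each orbit, and transported by $\Gamma$.

Choose a maximal $\Gamma_L$-invariant subset $P_L\subseteq X_L$ whose points are at distance at least $\epsilon$ from each other. Every point of $X_L$ is at distance less than $\epsilon$ from $P_L$, since otherwise we could add its orbit. Let $\N$ be the simplicial complex whose vertices are the pairs $(L,x)$ with $x\in P_L$. A finite set of vertices is a simplex if its lattices lie in one chamber and its points are at distance less than $2\epsilon$ from each other. By Lemma~\ref{retraction}, the locally finite family of functions
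$$(b,h_0)\longmapsto t_L(b)\max\{0,\epsilon-\rho(\Psi(b,h_0),x)\}$$
has positive sum. After normalization it defines an equivariant map $\B\times\mathcal C\to\N$.

The balls of radius $\epsilon/2$ about the points of $P_L$ are disjoint. Lemma~\ref{balls} gives $\omega(\epsilon/2)\ge(CN)^{-dN^2}$. By \eqref{covolume}, the number of orbits of vertices of $\N$ is therefore at most
\begin{equation}\label{vertices}
(CN)^{dN^2}D^{(N^2-1)/2}.
\end{equation}

We next map $\N$ to a complex with few $j$-simplices. Choose an infinite sequence of independent random $\Gamma_L$-orbits in $X$, distributed according to the normalized volume of $\Gamma_L\backslash X$. For $x\in P_L$, take the first orbit which meets $B(x,1)$; almost surely there is one. It meets this ball in a single point $z_L(x)$, because $x\in X_L$. Let $\N'$ be the simplicial complex formed by the images of the simplices of $\N$ under the equivariant map $(L,x)\mapsto(L,z_L(x))$.

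For $x_0\in X$, let $\nu(L,x_0)$ be the number of values of $z_L$ on $P_L\cap B(x_0,2\epsilon)$. If this set is nonempty, then $B(x_0,1+2\epsilon)$ embeds in $\Gamma_L\backslash X$ and contains all these values. Moreover, their orbits occur no later than the first orbit which meets $B(x_0,1-2\epsilon)$. So $\nu(L,x_0)$ is bounded by a geometric random variable of mean
$$\Lambda=\omega(1+2\epsilon)/\omega(1-2\epsilon)\le C^{dN},$$
where we used Lemma~\ref{balls} again. In particular its $j$-th moment is at most $j!\Lambda^j$.

Every $j$-simplex of $\N'$ is the image of a $j$-simplex of $\N$. Hence the number $a_j$ of orbits of $j$-simplices of $\N'$ satisfies
$$a_j\le\sum_{(L_0,x_0)}\ \sum_{\mathfrak c\ni L_0}\Bigl(\sum_{L\in\mathfrak c}\nu(L,x_0)\Bigr)^j.$$
Here $(L_0,x_0)$ runs through representatives of the orbits of vertices of $\N$, and $\mathfrak c$ runs through chambers. As $j\le2N$, the sum over $\mathfrak c$ has expectation at most
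$$30^{dN^2}N^{3dj}j!\Lambda^j\le C^{dN^2}.$$
For some choice of the sequences, $a_j$ is therefore bounded by \eqref{vertices} with a larger $C$.

The stabilizers of simplices of $\N'$ are finite, hence trivial. Since $\N'$ receives an equivariant map from the contractible space $\B\times\mathcal C$, the identity of $B\Gamma$ factors up to homotopy through $\Gamma\backslash\N'$. So $H_j(\Gamma)$ is a direct summand of $H_j(\Gamma\backslash\N')$. The latter is a subgroup of the cokernel of an integer matrix with $a_j$ rows, whose columns have norm at most $j+2$. By Gabber's lemma \cite[Lemma~1]{So99}, its torsion has order at most $(j+2)^{a_j}$.
\end{proof}

\section{Detecting $K_m$ below the Stable Range}

Fix an even integer $m=2i\ge2$, and let $r$ be the least odd integer greater than $i$. Then $3\le r\le2m$ and $m\le2r-2$. Let $c$ be given by Lemma~\ref{bracket} for $j_0=2r-1$. Let $p$ be a prime and $q\ge16$ a power of $p$. Put $E=F(\mu_q)$, and let $\chi\colon G_F\to(\Z/q)^\times$ be the cyclotomic character.

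\subsection{Generators Coming from Ideal Classes}

Fix a generator $\beta$ of $H_m(\mu_q;\Z/q)\cong\Z/q$. For a fractional ideal $\mathfrak a$ of $E$, regard $R\mathfrak a$ as a representation of $\mu_q$ over $R$, and put
$$\Phi(\mathfrak a)=[R\mathcal O_E](\beta)-[R\mathfrak a](\beta)\in K_m(R;\Z/q).$$
If $w\nmid30$ is a prime of $E$ with residue field $k_w$, then additivity gives
\begin{equation}\label{phiw}
\Phi(w)=[k_w](\beta),
\end{equation}
where $k_w$ is viewed as an $R$-module.

\begin{lemma}\label{ideals}
The map $\Phi$ is a homomorphism on $\Pic(\mathcal O_E)$, and $\Phi(\sigma\mathfrak a)=\chi(\sigma)^{-i}\Phi(\mathfrak a)$ for $\sigma\in G_F$. Its image contains the image of $2mcuK_m(\rint)$ in $K_m(R;\Z/q)$.
\end{lemma}
\begin{proof}
The value $\Phi(\mathfrak a)$ depends only on the $\mathcal O_E$-module $\mathfrak a$, and $\mathfrak a\oplus\mathfrak b\cong\mathcal O_E\oplus\mathfrak{ab}$. This proves the first assertion. The map $\sigma$ identifies $R\mathfrak a$ with the pullback of $R\sigma\mathfrak a$ under the automorphism $\zeta\mapsto\zeta^{\chi(\sigma)}$ of $\mu_q$. This automorphism multiplies $\beta$ by $\chi(\sigma)^i$, which proves the second.

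By \ref{K2}, the group $2uK_m(\rint)$ maps to zero in $K_m(F;\Z/q)$. By the localization sequence, its image in $K_m(R;\Z/q)$ lies in the sum of the images of the groups $K_m(k_v;\Z/q)$, where $v$ runs through the primes of $R$. These groups vanish for $v\mid p$. For any other $v$, choose a prime $w$ of $E$ above it, so that $k_w=k_v(\mu_q)$. By \eqref{phiw}, Lemma~\ref{bracket}(iv) and Lemma~\ref{finite}, the subgroup generated by $\Phi(w)$ contains the image of $mcK_m(k_v;\Z/q)$.
\end{proof}

\subsection{Cycles Coming from a Borel Class over $\Q$}

By \ref{K1}, Lemma~\ref{bracket}(iii) and Lemma~\ref{rational}(i), there is a class $\xi\in H_{2r-1}(\Gamma_r(\Q))$ such that
$$a=\bigl[\Z[1/30]^r\bigr](\xi)\in K_{2r-1}(\Z[1/30])$$
has infinite order. We fix $\xi$ once and for all. It does not depend on $F$, $p$ or $q$.

The Chern class $c_{r,1}(a)$ gives an element of $H^1(G_\Q,\Z/q(r))$ which is unramified outside $30p$. Its restriction to $G_{\Q(\mu_q)}$ is a homomorphism $\kappa$ to $\Z/q(r)$, and $\kappa(\sigma g\sigma^{-1})=\chi(\sigma)^r\kappa(g)$ for $\sigma\in G_F$.

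\begin{lemma}\label{kappa}
There is an integer $b\ge1$, depending only on $r$, which kills the cokernel of $\kappa$ for all $p$ and $q$.
\end{lemma}
\begin{proof}
Let $b_p$ be the largest power of $p$ which divides the image of $a$ in the quotient of $H^1(\Z[1/30p],\Z_p(r))$ by its torsion. By \ref{K3}, it is finite for all $p$ and equal to $1$ for almost all $p$. The group $H^1(\Z[1/30p],\Z_p(r))/q$ embeds in $H^1(G_\Q,\Z/q(r))$, so $c_{r,1}(a)$ has order at least $q/b_p$ there. The kernel of restriction to $G_{\Q(\mu_q)}$ is $H^1((\Z/q)^\times,\Z/q(r))$. It is killed by $2$, because $r$ is odd and so the central element $-1$ acts by $-1$. We may thus take $b=2\prod_pb_p$.
\end{proof}

Let $\ell\nmid30M$ be a prime with $\ell\equiv1\pmod q$. Denote by $I_\ell\subset\Gamma_r(\Q)$ the subgroup of matrices which are upper triangular modulo $\ell$. The diagonal entries define characters $\lambda_1,\dots,\lambda_r\colon I_\ell\to\Fl^\times$.

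\begin{lemma}\label{cycles}
Let $n$ be an integer such that the subgroup generated by $\kappa(\Frob_\ell)$ contains $n\cdot\Z/q(r)$. Then, for some $s$, the cokernel of
$$\lambda_{s*}\colon H_m(I_\ell;\Z/q)\longrightarrow H_m(\Fl^\times;\Z/q)$$
is killed by $r!\,n$.
\end{lemma}
\begin{proof}
The group $\Gamma_r(\Q)$ maps onto $\SL_r(\Fl)$. So the index of $I_\ell$ is the number of complete flags in $\Fl^r$, which is congruent to $r!$ modulo $q$. Let $\xi'\in H_{2r-1}(I_\ell)$ be the transfer of $\xi$, and let $a_\ell\in K_{2r-1}(\Fl)$ be the reduction of $a$. The representation $\Fl^r$ of $I_\ell$ has a filtration with quotients $\lambda_1,\dots,\lambda_r$. Hence Lemma~\ref{bracket} gives
$$[\Gamma_r(\Q):I_\ell]\,a_\ell=[\Fl^r](\xi')=\sum_{s=1}^r[\Fl](\lambda_{s*}\xi').$$
Apply $c_{r,1}$ and evaluate at Frobenius. By naturality we obtain
$$r!\,\kappa(\Frob_\ell)=\sum_{s=1}^r\varphi(\lambda_{s*}\xi')$$
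for a homomorphism $\varphi\colon H_{2r-1}(\Fl^\times)/q\to\Z/q(r)$. Both of these groups are cyclic of order $q$. For some $s$, the order of $\lambda_{s*}\xi'$ in the first is at least the order of $r!\,\kappa(\Frob_\ell)$ in the second. So $r!\,n$ kills the quotient of $H_{2r-1}(\Fl^\times)/q$ by $\lambda_{s*}\xi'$.

The group $H_{2r-1}(\Fl^\times)$ is generated by the fundamental class of a lens space. Since $0<m<2r-1$, Poincar\'e duality shows that the cap product with this generator maps $H^{2r-1-m}(\Fl^\times;\Z/q)$ onto $H_m(\Fl^\times;\Z/q)$. The lemma now follows from the identity $\lambda_{s*}(\xi'\cap\lambda_s^*y)=\lambda_{s*}\xi'\cap y$.
\end{proof}

\subsection{The Comparison Theorem}

\begin{theorem}\label{comparison}
Let $m\ge2$ be even, and let $r$ be the least odd integer greater than $m/2$. There is an integer $c_m\ge1$, depending only on $m$, such that for every number field $F$ the order of the group $c_mu^4K_m(\rint)$ divides
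$$|H_{m-1}(\Gamma_r(F))_\tors|\cdot|H_m(\Gamma_r(F))_\tors|.$$
\end{theorem}
\begin{proof}
Put $c_m=2mcb\,r!$ and $\Gamma=\Gamma_r(F)$, and let $V=R^r$ be the standard representation. Fix $p$, and consider
$$Z_q=\ker\bigl(H_m(\Gamma;\Z/q)\to H_m(\GL(F);\Z/q)\bigr).$$

\smallskip
\emph{Step 1: the image of $c_mu^4K_m(\rint)$ in $K_m(R;\Z/q)$ lies in $[V](Z_q)$.}

By the Artin map, we regard $\Phi$ as a homomorphism on $G_E$. Let $J\subseteq G_E$ be the subgroup which fixes the Hilbert class field of $F$. It contains $\sigma g\sigma^{-1}g^{-1}$ for all $\sigma\in G_F$ and $g\in G_E$. The elements $\chi(\sigma)^j-1$ generate the same ideal of $\Z/q$ as $w_j(F)$, and $w_j(F)$ divides $u$ for $j=i$ and $j=r$. The equivariance of $\Phi$ and $\kappa$ therefore gives $\Phi(J)\supseteq u\Phi(G_E)$ and $\kappa(J)\supseteq u\kappa(G_E)$. The degree $[E:\Q(\mu_q)]\le d$ also divides $u$, so Lemma~\ref{kappa} gives
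$$\kappa(J)\supseteq bu^2\cdot\Z/q(r).$$
By Lemma~\ref{ideals}, it is enough to prove that
\begin{equation}\label{goal}
r!\,bu^2\,\Phi(g)\in[V](Z_q)
\end{equation}
for all $g\in J$. We may assume that $\kappa(g)$ generates $\kappa(J)$. Indeed, if this cyclic $p$-group is nonzero, then such elements $g$ form the complement of a proper subgroup of $J$, and so they generate $J$.

By the Chebotarev theorem, there is a prime $w\nmid30pM$ of $E$, of degree one over $\Q$, whose Frobenius agrees with $g$ under $\kappa$ and on the Hilbert class fields of $E$ and of $F$. Let $\ell$ be the rational prime below $w$. Then $\ell\equiv1\pmod q$. The prime of $F$ below $w$ is principal, say generated by $\pi$, and $k_w=R/\pi R=\Fl$. Let $\iota\colon\mu_q\to\Fl^\times$ be reduction modulo $w$. By Lemma~\ref{cycles}, there are an index $s$ and a class $\eta\in H_m(I_\ell;\Z/q)$ with
$$\lambda_{s*}\eta=r!\,bu^2\,\iota_*\beta.$$

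For $0\le k\le r$, let $\tau_k$ be the diagonal matrix whose first $k$ entries are $1$ and whose other entries are $\pi$. Since $\pi$ divides $\ell$, the formula $\alpha_k(\gamma)=\tau_k^{-1}\gamma\tau_k$ defines a homomorphism $\alpha_k\colon I_\ell\to\Gamma$. These homomorphisms are conjugate in $\GL_r(F)$, so
$$\theta=\alpha_{s*}\eta-(\alpha_{s-1})_*\eta$$
belongs to $Z_q$. The representation $\alpha_k^*V$ is isomorphic to the $I_\ell$-stable lattice $\tau_kR^r$. We have an exact sequence of representations of $I_\ell$,
$$0\longrightarrow\tau_{s-1}R^r\longrightarrow\tau_sR^r\longrightarrow R/\pi R\longrightarrow0,$$
in which $I_\ell$ acts on the quotient through $\lambda_s$. By Lemma~\ref{bracket} and \eqref{phiw},
$$[V](\theta)=[R/\pi R](\lambda_{s*}\eta)=r!\,bu^2\,\Phi(w).$$
This proves \eqref{goal}.

\smallskip
\emph{Step 2: for large $q$, the order of $[V](Z_q)$ is at most $|H_{m-1}(\Gamma)[p^\infty]|\cdot|H_m(\Gamma)[p^\infty]|$.}

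The homology groups in question are finitely generated by Theorem~\ref{homology}. By the universal coefficient theorem, $Z_q'=Z_q\cap(H_m(\Gamma)/q)$ has index at most $|H_{m-1}(\Gamma)[p^\infty]|$ in $Z_q$.

Put $A=H_m(\Gamma)\otimes\Z_{(p)}$, and let $f$ be given by Lemma~\ref{rational}(ii) in degree $m$. It embeds $A/A_\tors$ in a free $\Z_{(p)}$-module of finite rank. Let $q_0$ be the index of the image in its saturation. This power of $p$ does not depend on $q$. If $x\in A$ represents an element of $Z_q'$, then $f(x)$ is divisible by $q$. For $q\ge q_0$ it follows that
$$x\in A_\tors+(q/q_0)A.$$
Take $q$ so large that $q/q_0$ kills the $p$-part of the finite group $K_m(R)$. Then $[V](Z_q')$ is contained in the image of $A_\tors=H_m(\Gamma)[p^\infty]$, which proves the claim. We did not need any bound for $q_0$.

\smallskip
For such $q$, the $p$-part of $K_m(\rint)$ embeds in $K_m(R)/q\subseteq K_m(R;\Z/q)$, by \ref{K1}. The two steps therefore prove the required divisibility at $p$.
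\end{proof}

\section{Two Consequences}

For odd $m\ge3$, the torsion of $K_m(\rint)$ has order at most $2^du$ by \ref{K1}. This is smaller than both bounds in the introduction, so it remains to treat even $m$.

\subsection{The Bound in Terms of the Discriminant}

\begin{theorem}\label{first}
Let $m\ge2$ be even, and let $r$ be the least odd integer greater than $m/2$. For every number field $F$,
$$\log|K_m(\rint)|\le(Cm)^{dm^2/4}D^{(r^2-1)/2}+C_m\log(2D).$$
\end{theorem}
\begin{proof}
Write $K=K_m(\rint)$. Then
$$|K|\le|c_mu^4K|\cdot|K[u^4]|\cdot|K[c_m]|.$$
By Theorems~\ref{comparison} and~\ref{homology}, the logarithm of the first factor is at most $2(Cr)^{dr^2}D^{(r^2-1)/2}$. Since $r\le m/2+2$, this is bounded by the first term in the statement. By Lemma~\ref{small}, the logarithm of the second factor is at most $C(dm)^4\log(2D)$, which is absorbed in the same term. By the same lemma, the logarithm of the third factor is at most $C_m\log(2D)$.
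\end{proof}

The exponent $(r^2-1)/2$ equals $m(m+4)/8$ if $4\mid m$, and $(m+2)(m+6)/8$ otherwise. This proves \eqref{main} and its refinement.

\begin{remark}\label{limit}
For large $p$, the $p$-part of $K_{2i}(\rint)$ is identified with $H^2(\rint[1/p],\Z_p(i+1))$ by the Chern class $c_{i+1}$. This class vanishes on representations of rank at most $i$, while our rank $r$ is $i+1$ or $i+2$. So we do not expect the leading term $m^2/8$ to be improved by lowering the rank again. Further progress towards Soul\'e's conjecture along these lines would require a torsion bound much smaller than the covolume in Theorem~\ref{homology}.
\end{remark}

\subsection{A Bound Uniform in All Parameters}

\begin{theorem}
Let $m\ge2$ be even. For every number field $F$,
$$\log|K_m(\rint)|\le(Cm)^{4dm^2}D^{2(m+1)(m+2)}.$$
\end{theorem}
\begin{proof}
Here we follow Soul\'e's route through the stable range. Put $N=2m+3$. Then $H_m(\SL_N(R))\cong H_m(\SL(R))$ by \cite[Section~4]{vdK}. The kernel of the Hurewicz map $K_m(R)\to H_m(\SL(R))$ is killed by a universal integer dividing $(m!)^m$ \cite{Ar}. Composing with the transfer, we obtain a map
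$$K_m(\rint)\longrightarrow H_m(\Gamma_N(F))_\tors$$
whose kernel is killed by $n=(m!)^m|\SL_N(R/MR)|$. The prime factors of $n$ are at most $M^{dN}$, and $\log n\le CdN^3$. By Lemma~\ref{small}, the logarithm of the order of the kernel is at most $C^{dN}\log(2D)$. Theorem~\ref{homology} bounds the order of the image, and $(N^2-1)/2=2(m+1)(m+2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D. Arlettaz, \emph{The Hurewicz homomorphism in algebraic $K$-theory}, J. Pure Appl. Algebra 71 (1991), 1--12.
\bibitem{Ash} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984), 459--468.
\bibitem{Ba} G. Banaszak, \emph{Generalization of the Moore exact sequence and the wild kernel for higher $K$-groups}, Compositio Math. 86 (1993), 281--305.
\bibitem{BEH} E. Bayer-Fluckiger, V. Emery and J. Houriet, \emph{Hermitian lattices and bounds in $K$-theory of algebraic integers}, arXiv:1406.5953.
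\bibitem{BMS} C. Bernard, J. Miller and R. J. Sroka, \emph{Partial bases and homological stability of $\GL_n(R)$ revisited}, arXiv:2405.09998.
\bibitem{BFG} D. Blasius, J. Franke and F. Grunewald, \emph{Cohomology of $S$-arithmetic subgroups in the number field case}, Invent. Math. 116 (1994), 75--93.
\bibitem{Bo} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 235--272.
\bibitem{BY} A. Borel and J. Yang, \emph{The rank conjecture for number fields}, Math. Res. Lett. 1 (1994), 689--699.
\bibitem{Br} W. Browder, \emph{Algebraic $K$-theory with coefficients $\Z/p$}, Lecture Notes in Math. 657, Springer, 1978, 40--84.
\bibitem{BMP} B. Br\"uck, J. Miller and K. I. Piterman, \emph{Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.
\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. 34 (2005), 358--372.
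\bibitem{dlT} A. de la Torre Dur\'an, \emph{Perfect forms and torsion bounds in algebraic $K$-theory over totally real and CM fields}, arXiv:2611.06300.
\bibitem{DF} W. Dwyer and E. Friedlander, \emph{Algebraic and etale $K$-theory}, Trans. Amer. Math. Soc. 292 (1985), 247--280.
\bibitem{Em14} V. Emery, \emph{Torsion homology of arithmetic lattices and $K_2$ of imaginary fields}, Math. Z. 277 (2014), 1155--1164.
\bibitem{Em24} V. Emery, \emph{On the torsion part in the $K$-theory of imaginary quadratic fields}, Manuscripta Math. 175 (2024), 897--903.
\bibitem{Ge} T. Gelander, \emph{Homotopy type and volume of locally symmetric manifolds}, Duke Math. J. 124 (2004), 459--515.
\bibitem{So79} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979), 251--295.
\bibitem{So99} C. Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999), 209--221.
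\bibitem{So03} C. Soul\'e, \emph{A bound for the torsion in the $K$-theory of algebraic integers}, Doc. Math., Extra Volume Kato (2003), 761--788.
\bibitem{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. 60 (1980), 269--295.
\bibitem{Ve} A. Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019), e7.
\bibitem{We06} C. Weibel, \emph{Higher wild kernels and divisibility in the $K$-theory of number fields}, J. Pure Appl. Algebra 206 (2006), 222--244.
\bibitem{We13} C. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.
\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Progress in Mathematics 23, Birkh\"auser, 1982.
\end{thebibliography}
\end{document}
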